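\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Closed Lagrangians in nearly K\"ahler 6-manifolds]{Infinitely many closed Lagrangian submanifolds in nearly K\"ahler 6-manifolds with two-torus symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

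\begin{abstract}
Let a two-torus act effectively on a compact strict nearly K\"ahler 6-manifold. We prove that the manifold contains at least two closed Lagrangian submanifolds, and infinitely many if the action is not locally free. In particular there are infinitely many non-congruent closed Lagrangians in each of the homogeneous examples, in the two examples of Foscolo and Haskins, and in Zhou's examples on $S^2\times S^4$. The corresponding $G_2$-cones therefore contain infinitely many coassociative cones. The Lagrangians are closed orbits and chords of a three-dimensional Reeb flow which is singular along a graph. We determine the singularities of this flow, and use holomorphic curves to construct a cross-section for it when it has finitely many closed orbits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Strict nearly K\"ahler 6-manifolds are the links of Riemannian cones with holonomy contained in $G_2$ \cite{Baer}. We use the following normalization.

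\begin{definition}
A {\it strict nearly K\"ahler 6-manifold} is a connected manifold $M^6$ with an $SU(3)$-structure $(g,J,\om,\psi=\psi_++i\psi_-)$, $\om=g(J\cdot,\cdot)$, such that
\begin{equation}\label{eq:nk}
d\om=3\psi_+,\qquad d\psi_-=-2\,\om\wedge\om .
\end{equation}
A {\it closed Lagrangian} in $M$ is the image of a smooth immersion of a closed connected 3-manifold on which $\om$ vanishes.
\end{definition}

Closed Lagrangians are the links of coassociative cones, which are the models for singular points of coassociative 4-folds. L\^e and Schwachh\"ofer \cite{LS} showed that their moduli space is locally a finite dimensional analytic variety, governed by an elliptic operator of index zero. Their theory describes the neighbourhood of a given Lagrangian. It leaves open whether a given $M$ contains any, and how many.

The known existence results rest on special features of $M$. In $S^6$ there are large families built from holomorphic and pseudoholomorphic curves, see \cite{Lotay} and the references there. The fixed set of an anti-holomorphic isometric involution is Lagrangian. Aslan \cite{Aslan} proved that an action of $SU(2)$ with three-dimensional principal orbits has a Lagrangian orbit. The inhomogeneous structures of Foscolo and Haskins \cite{FH} and of Zhou \cite{Zhou} are not explicit, and to our knowledge no infinite family of non-congruent Lagrangians was known in any of them. We prove an existence theorem which needs no knowledge of the metric.

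\begin{theorem}\label{thm:main}
Let $M$ be a compact strict nearly K\"ahler 6-manifold on which a two-torus $\T$ acts effectively by automorphisms. Let $U,V$ generate the action and put $\nu=\om(U,V)$.
\begin{enumerate}
\item If some point has a stabilizer of positive dimension, then $M$ contains infinitely many $\T$-invariant closed Lagrangians.
\item If the action is locally free, then $M$ contains at least two $\T$-invariant closed Lagrangians. It contains infinitely many unless every component of $\nu^{-1}(0)/\T$ is $S^3$ or a lens space.
\end{enumerate}
Each of these Lagrangians is a 3-torus or a union of two solid tori. It is embedded, except that in the second case the two core circles may have the same image.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $M$ be a compact strict nearly K\"ahler 6-manifold with automorphism group $G$.
\begin{enumerate}
\item If $\dim G\ge2$, then $M$ contains a closed Lagrangian.
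\item Suppose that $G$ has rank at least two and does not act locally freely. The second condition holds whenever $\chi(M)\ne0$. Then $M$ contains infinitely many pairwise non-congruent closed Lagrangians, and the $G_2$-cone over $M$ contains infinitely many pairwise non-congruent coassociative cones.
\end{enumerate}
\end{corollary}

Part (2) applies to the four homogeneous examples, to both examples of \cite{FH}, and to the infinitely many structures on $S^2\times S^4$ of \cite[Theorem 1.1]{Zhou}. We do not settle the existence problem when $\dim G\le1$, and we do not know whether the exception in Theorem \ref{thm:main}(2) occurs.

The function $\nu$ and the geometry of its regular levels were studied by Russo and Swann \cite{RS}. For the related reduction of torus-invariant coassociative 4-folds to pseudoholomorphic curves see \cite{AT}. Our starting point is that invariant Lagrangians are trajectories of a Reeb flow on $\nu^{-1}(0)/\T$. Their existence is thus a case of the Weinstein conjecture, proved in dimension three by Taubes \cite{Taubes}. For a locally free action the flow is smooth, and Theorem \ref{thm:main}(2) follows from the work of Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu \cite{CHHL1,CHHL2}.

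The main work is in part (1). There $0$ is a critical value of $\nu$, and the flow is singular along the graph $\Gamma$ of orbits of dimension less than two. Its return maps are not even Lipschitz. For smooth contact forms, Birkhoff sections and infinitely many chords were recently obtained in \cite{Birk}, following \cite{HWZ,CDR}. For Lipschitz hypersurfaces, closed orbits are obtained by approximation in \cite{Lip}. Approximation alone does not give our theorem, for two reasons. The long orbits of nearby regular levels need not converge, and a limit orbit through a vertex of $\Gamma$ may give only singular Lagrangians. We follow the strategy of the smooth theory, from holomorphic curves to a cross-section and from the cross-section to chords, and carry it out for the singular flow itself. The last step uses a property of nearly K\"ahler geometry: the torsion forces an infinite shear along the edges of $\Gamma$ and a twist of definite sign at its vertices.

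Section \ref{sec:red} describes the reduction. Section \ref{sec:flow} analyses the flow near $\Gamma$. In Section \ref{sec:section} we construct the cross-section, and in Section \ref{sec:proof} we prove Theorem \ref{thm:main}. Section \ref{sec:ex} contains the proof of Corollary \ref{cor:main} and the examples. The Appendix records a short proof of the conjecture of \cite{LS} on conformal symmetries of $\om$.

\section{Geometry of nearly K\"ahler manifolds with two-torus symmetry}\label{sec:red}

In this section we introduce the contact form on the levels of $\nu$ (Lemma \ref{lem:contact}) and the graph $\Gamma$ (Lemma \ref{lem:graph}). Formulas (\ref{eq:basic}) are from \cite{RS}; for the graph see also \cite{Russo}.

\subsection{The contact form}
Let $U,V$ be an oriented basis of the integer lattice of $\T$, so that their flows have period one. For $K$ in the Lie algebra of $\T$ put $\beta_K=K\rfloor\om$. Define
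\[
W^\flat=\psi_+(U,V,\cdot),\qquad X=JW,\qquad \alpha=\psi_-(U,V,\cdot)=X^\flat .
\]
These objects and $\nu$ do not depend on the oriented basis. The vectors $W$ and $X$ are orthogonal to $U,V,JU,JV$. Cartan's formula and (\ref{eq:nk}) give
\begin{equation}\label{eq:basic}
d\nu=3W^\flat,\qquad |W|^2=|U\wedge V|^2-\nu^2,\qquad d\alpha=4(\beta_U\wedge\beta_V-\nu\,\om).
\end{equation}
Moreover $\triangle\nu=24\nu$ \cite{RS}, so $\nu$ has zeros. From (\ref{eq:basic}) we obtain
\begin{equation}\label{eq:contact}
X\rfloor d\alpha=\tfrac43\nu\,d\nu,\qquad \alpha\wedge d\alpha\,(X,JU,JV)=4|W|^4,\qquad \mathcal L_W\alpha=-4\nu\,\alpha .
\end{equation}
Put $Y_c=\nu^{-1}(c)/\T$.

\begin{lemma}\label{lem:contact}
The part of $Y_c$ where $W\ne0$ is a smooth 3-manifold. On it $\alpha$ is a contact form with Reeb field $R=X/|W|^2$, and $\ker\alpha$ is a trivial bundle. For $c=0$ the preimage in $M$ of every Reeb trajectory is Lagrangian.
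\end{lemma}

\begin{proof}
Where $W\neq0$ the stabilizer fixes the basis $U,V,JU,JV,W,X$, so the action is free. The form $\alpha$ is basic. The statements about it follow from (\ref{eq:contact}), and $JU,JV$ frame its kernel. Finally $\om(U,X)=\om(V,X)=0$ and $\om(U,V)=c$.
\end{proof}

\subsection{The isotropy graph}
Let $\Gamma\subset M/\T$ be the set of orbits of dimension less than two. By (\ref{eq:basic}), $\Gamma$ is exactly the subset of $Y_0$ where $W=0$.

Stabilizers are abelian subgroups of $SU(3)$. At a fixed point, $\T$ acts as the maximal torus of $SU(3)$ on $\C^3$. We call such a point a {\it vertex}. A one-dimensional stabilizer fixes the direction of the orbit, so it is a maximal torus of $SU(2)$. Its fixed set is a surface, on whose normal spaces it acts with weights $\pm1$. We call such an orbit an {\it edge point}. Thus $\Gamma$ is a finite union of circles and trivalent graphs.

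\begin{lemma}\label{lem:graph}
Every point of $\Gamma$ lies on an embedded cycle in $\Gamma$.
\end{lemma}

\begin{proof}
Along an edge choose the oriented basis $U,V$ so that $U$ generates the stabilizer. Orient the edge by $JV$ and give it the coefficient $U$. Replacing $U$ by $-U$ reverses the orientation, so we get a well defined 1-chain with nonzero coefficients in the Lie algebra. At a vertex with weights $\chi_1,\chi_2,\chi_3$, the three edges, oriented inwards, have coefficients $U_i$ with $\det(U_i,\cdot)=\chi_i$. Their sum is zero. So the chain is a cycle, and no edge is a bridge.
\end{proof}

\section{The singular Reeb flow}\label{sec:flow}

Here we extend the Reeb flow across $\Gamma$ (Proposition \ref{prop:flow}) and show that its chords give closed Lagrangians (Lemma \ref{lem:closed}). We then study the flow near a closed orbit (Lemmas \ref{lem:wind} and \ref{lem:twist}).

\subsection{Local models}
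A {\it trajectory} is a continuous curve in $Y_0$ which meets $\Gamma$ at a discrete set of times and is an integral curve of $R$ at all other times. A {\it flow chart} at a point of $\Gamma$ consists of smooth invariant functions $x=(x_1,x_2)$ and $t$, vanishing at the point, with the following properties near it.
\begin{itemize}
\item $(x,t,\nu)$ is a homeomorphism from an open subset of $M/\T$ to an open subset of $\R^4$, and a diffeomorphism off $\Gamma$. It takes $\Gamma$ to a union of rays from the origin in the plane $t=\nu=0$.
\item Off $\Gamma$ we have $W\ne0$ and $|W|^2\ge C^{-1}|\nu|^{4/3}$. Also $C^{-1}\le Rt\le C$ and $|Rx|\le C$.
\end{itemize}
Suppose that exactly one trajectory passes through each nearby point of $\Gamma$. For small $t_0>0$ we then have the {\it transit map} $\Psi$ in $Y_0$ from the slice $t=-t_0$ to the slice $t=t_0$. We centre the coordinates of both slices at the trajectory through the given point, and we orient the slices by $d\alpha$.

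\begin{lemma}\label{lem:edge}
An edge point has a flow chart and lies on exactly one trajectory. Its transit map is $\Psi=h_+\circ E\circ h_-$, where
\[
E(m,\sigma)=(m,\ \sigma-2m\log|m|)
\]
and $h_\pm$ are orientation preserving local diffeomorphisms of class $C^{1,1/2}$ fixing $0$. The trajectories that meet $\Gamma$ correspond to $m=0$.
\end{lemma}

\begin{proof}
Let $U$ generate the stabilizer. The normal exponential map of its fixed surface gives coordinates $(\vartheta,s,z_1,z_2)$, unitary on the normal spaces, in which $V=\partial_\vartheta$ and $U=2\pi(-iz_1,iz_2)$. Along $z=0$ we may assume that $\beta_V=e(s)\,ds$ with $e>0$. Put
\[
w=z_1z_2,\quad t={\rm Im}\,w,\quad m=\tfrac12(|z_1|^2-|z_2|^2),\quad \rho=\tfrac12|z|^2=\sqrt{m^2+|w|^2}.
\]
After rotating $z_1$ by a phase depending on $s$, we have $\psi(U,V,\cdot)=\kappa(s)\,dw+O(|z|^2)$ with $\kappa>0$. Invariant functions are even in $z$. Hence, up to errors $O(\rho^2)$,
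\begin{equation}\label{eq:edge1}
\nu=3\kappa\,{\rm Re}\,w,\qquad |W|^2=2\kappa^2\rho,\qquad Xt=2\kappa\rho,\qquad Xm=0 .
\end{equation}

To find $Xs$ we use $\beta_V(X)=0$. Let $\mathcal E$ be the Euler field of the normal spaces. On each of them the leading part of $\beta_V$ is $dQ+\frac12\mathcal E\rfloor d\beta_V$, for an invariant quadratic form $Q$. Since $d\beta_V=-3V\rfloor\psi_+$, a pointwise computation gives $X\rfloor d\beta_V=3|V|^2\beta_U+O(|z|^2)$. Also $\beta_U(\mathcal E)=4\pi m+O(\rho^2)$. Therefore
\[
e\,Xs+XQ=6\pi|V|^2m+O(\rho^2).
\]
We replace $s$ by a suitable increasing function of $s+Q/e$. This preserves (\ref{eq:edge1}) and gives $Xs=2\kappa m+O(\rho^2)$.

The functions $(s,m,w)$ are coordinates on $M/\T$. By scaling $z$, each derivative of an error term in $m$ or $w$ loses one factor $\rho$, while derivatives in $s$ lose nothing. So $\nu$ is strictly increasing in ${\rm Re}\,w$, and $x=(m,s)$, $t$ form a flow chart. By (\ref{eq:basic}), $d\alpha$ is a positive multiple of $dm\wedge ds$ on the slices.

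On $Y_0$ we have ${\rm Re}\,w=O(\rho^2)$. With $\varrho=\sqrt{m^2+t^2}$ the trajectories satisfy
\[
\frac{ds}{dt}=\frac m\varrho+g_1,\qquad \frac{dm}{dt}=g_2,\qquad |\partial_s^i\partial_m^jg_l|\le C_{ij}\varrho^{1-j}.
\]
For $\pm t\ge0$ put $\sigma_\pm=s\mp m\log(|t|+\varrho)$. This substitution removes the term $m/\varrho$. The resulting vector field in $(m,\sigma_\pm)$ has first derivatives $O(|\log|t||^2)$ and second derivatives $O(|t|^{-1}|\log|t||^3)$. Its $C^{1,1/2}$ norm is therefore integrable in $t$. So it has a unique flow up to $t=0$, which consists of $C^{1,1/2}$ diffeomorphisms. At $t=0$ we have $\sigma_+=\sigma_--2m\log|m|$.
\end{proof}

\begin{lemma}\label{lem:vertex}
A vertex has a flow chart and lies on exactly one trajectory. Its transit map satisfies
\begin{equation}\label{eq:vtransit}
\Psi(x)=A\big(x+Z(x)\big)+o(|x|^{3/2}),
\end{equation}
where $A$ is linear with $\det A>0$, and $Z$ is continuous and positively homogeneous of degree $3/2$. The function $x\wedge Z(x)$ is not identically zero and does not change sign, and its sign is the same at all vertices. There is an open sector at $0$ whose trajectories miss $\Gamma$ and on which $D\Psi=A+O(|x|^{1/2})$.
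\end{lemma}

\begin{proof}
{\it The chart.} Take unitary normal coordinates $z\in\C^3$ in which $\T$ is diagonal. Put $w=z_1z_2z_3$ and choose the phases so that $\psi(U,V,\cdot)=4\pi^2dw+O(|z|^3)$. Let
\[
t={\rm Im}\,w,\qquad u_i=|z_i|^2,\qquad n=u_1u_2+u_2u_3+u_3u_1 .
\]
Write $u_i=x_i+p$ with $x_1+x_2+x_3=0$, and regard $x$ as a point of a plane. Then $(x,w)$ are coordinates on $M/\T$.

If $d$ is the distance to the coordinate axes, then $n$ is comparable to $|z|^2d^2$. An invariant function which vanishes on the axes vanishes there to second order. If it is also $O(|z|^j)$, then it is $O(|z|^{j-4}n)$. Thus
\begin{gather*}
\nu=12\pi^2\,{\rm Re}\,w+O(n),\qquad |W|^2=16\pi^4n\,(1+O(|z|)),\\
Xt=4\pi^2n\,(1+O(|z|)).
\end{gather*}
The error in $\nu$ has gradient $O(|z|\sqrt n)$. The Euclidean gradient of ${\rm Re}\,w$ has length $\sqrt n$ and preserves $x$ and $t$. So $\nu$ is strictly increasing in ${\rm Re}\,w$. Note also that $n\ge3|w|^{4/3}$.

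Since $\nabla\om=\psi_+$, we have $\om=\om_0+\mathcal E\rfloor\psi_++O(|z|^2)$, where $\om_0$ is constant and $\mathcal E$ is the Euler field. For $K=2\pi i\,{\rm diag}(k_1,k_2,k_3)$ the equation $\beta_K(X)=0$ becomes
\[
\pi X\Big(\sum k_iu_i\Big)=\psi_+(\mathcal E,K,X)+O(|z|^5).
\]
The quartic term on the right is a polynomial in the $u_i$. Evaluating the determinant at $z\in i\R^3$ shows that it is a nonzero constant times $\sum_{\rm cyc}k_1u_1(u_3-u_2)$. Hence $x,t$ form a flow chart.

On $Y_0$ we get an equation $dx/dt=F(x,t)$ with $F$ bounded. Its leading part is
\[
F_0(x,t)=\frac{\kappa}{n}\big(u_1(u_3-u_2),\,u_2(u_1-u_3),\,u_3(u_2-u_1)\big),\qquad u_1u_2u_3=t^2,
\]
with a constant $\kappa\ne0$. It is even in $t$ and invariant under $(x,t)\mapsto(r^2x,r^3t)$. On any closed cone in $\C^3$ meeting the axes only at $0$, scaling gives
\begin{equation}\label{eq:scale}
|\partial_x^jF_0|\le C_j|z|^{-2j},\qquad |\partial_x^j(F-F_0)|\le C_j|z|^{1-2j},
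\end{equation}
where $|z|$ is comparable to $|x|^{1/2}+|t|^{1/3}$.

{\it The transit map.} A trajectory $x_0(t)$ through the origin exists as a limit of nearby ones. Any such trajectory is $O(|t|)$. In that region $|\partial_xF|\le C|t|^{-2/3}$, which is integrable, so $x_0$ is unique. Since $F_0(0,t)=0$, we have $x_0=O(|t|^{4/3})$. Write $\partial_xF_0(0,t)=|t|^{-2/3}B$. For $t>0$ the linearized flow along $x_0$ is $\Phi(t)=I+3t^{1/3}B+O(t^{2/3})$.

Consider the trajectory $x_0+\Delta$ with $\Delta(0)=x$ and $|x|=\eps$. Put $t_1=\lambda\eps^{3/2}$ with $\lambda$ large. Rescaling and dominated convergence give
\[
\Delta(t_1)=x+\int_0^{t_1}F_0(x,t)\,dt+o(\eps^{3/2}).
\]
For $t\ge t_1$ the nonlinear terms in the equation for $\Delta$ are $O(\eps^2t^{-4/3})$ by (\ref{eq:scale}). Their total effect is $O(\lambda^{-1/3}\eps^{3/2})$. Letting first $\eps\to0$ and then $\lambda\to\infty$, we find
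\begin{gather*}
\Phi(t_0)^{-1}\Delta(t_0)=x+Z_0(x)+o(\eps^{3/2}),\\
Z_0(x)=\int_0^\infty\big(F_0(x,t)-t^{-2/3}Bx\big)\,dt .
\end{gather*}
The same argument for $t<0$ gives (\ref{eq:vtransit}), with $Z$ conjugate to $2Z_0$ by $\Phi(-t_0)$.

Suppose that $x$ lies in a closed sector which misses the three rays of $\Gamma$. Then $|\partial_xF|\le C/\eps$ along the trajectory for $|t|\le\eps^{3/2}$. For larger $|t|$, $\partial_xF$ differs from its value on $x_0$ by $O(\eps|t|^{-4/3})$. This proves the estimate for $D\Psi$.

{\it The sign.} We have $t^2=\prod(p+x_i)=p^3+ap+b$ and $dt=n\,dp/2t$. Also
\[
\sum_{\rm cyc}u_1(u_3-u_2)^2=-3(2ap+3b).
\]
So $x\wedge Z_0(x)$ is a fixed nonzero multiple of the finite part of the integral of
\[
\frac{2ap+3b}{2t}\,dp=\frac52\,t\,dp-d(pt)
\]
over the unbounded real component of the cubic curve $t^2=p^3+ap+b$. This differential has a double pole at infinity with no residue. If the $x_i$ are distinct, we can therefore move the contour to the bounded oval. The result is $\pm\frac52$ times the area enclosed by the oval, and is not zero. The pairs $(a,b)$ with three distinct real roots form a connected set, so $x\wedge Z_0(x)$ has one sign.

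The field $Z_0$ and the orientation of the slices depend only on the $SU(3)$-structure of the tangent space and on the oriented basis $U,V$. Any two vertices give isomorphic data, up to reversing this basis. The reversal changes the signs of both $Z_0$ and $d\alpha$. Hence the sign is the same at all vertices.
\end{proof}

\subsection{The flow and its chords}

\begin{proposition}\label{prop:flow}
\begin{enumerate}
\item $Y_0$ is a closed oriented topological 3-manifold, and the trajectories form a continuous flow $\varphi$ on it. The trajectories which meet $\Gamma$ form a null set, and $\varphi$ preserves the finite measure $\alpha\wedge d\alpha$.
\item There is $c_0>0$ such that all $c\in(0,c_0]$ are regular values of $\nu$. The gradient flow of $\nu$ identifies $(Y_c,\alpha)$ with $(Y_{c_0},e^{H}\alpha)$, where $|H|\le\frac12$. It also defines continuous maps $\pi_c:Y_c\to Y_0$ which move points by $O(c^{1/3})$ and are diffeomorphisms over $Y_0\setminus\Gamma$. There $(\pi_c)_*\alpha\to\alpha$ in $C^\infty_{loc}$ as $c\to0$.
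\item Let $H_j\to H$ in $C^1$, where these smooth functions are supported in a fixed compact subset of $Y_0\setminus\Gamma$, and let $0\le c_j\to0$. Then Reeb segments of $(Y_{c_j},e^{H_j\circ\pi_{c_j}}\alpha)$ of bounded duration subconverge uniformly to a trajectory segment of $(Y_0,e^H\alpha)$. Here $\pi_0$ is the identity. The periods of closed orbits of these forms have a positive lower bound.
\end{enumerate}
\end{proposition}

\begin{proof}
In a flow chart the segments in (3) are uniformly Lipschitz, and $t$ increases at a definite rate. So a limit spends at most one instant in $\Gamma$ on each passage, and solves the equation at all other times. This proves (3). Together with uniqueness it gives the continuity of $\varphi$. The statement on null sets follows from Lemmas \ref{lem:edge} and \ref{lem:vertex}.

The field $\Xi=W/3|W|^2$ satisfies $\Xi\nu=1$, and $\mathcal L_\Xi\alpha=-\frac43\nu|W|^{-2}\alpha$ by (\ref{eq:contact}). Near $Y_0$ we have $|\Xi|\le C\nu^{-2/3}$ and $\nu|W|^{-2}\le C\nu^{-1/3}$. Both bounds are integrable at $\nu=0$. This proves (2) and the finiteness of the measure.
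\end{proof}

A {\it chord} is a trajectory segment of positive duration which meets $\Gamma$ exactly at its endpoints.

\begin{lemma}\label{lem:closed}
The preimage in $M$ of a closed orbit missing $\Gamma$ is an embedded Lagrangian 3-torus. The preimage of a chord between edge points is a closed Lagrangian, parametrized by a union of two solid tori. It is embedded unless the two endpoints coincide.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:contact} only the smoothness at an edge point has to be checked. In the coordinates of Lemma \ref{lem:edge}, $X$ vanishes on the surface $z=0$. Its linearization there is the gradient of $\kappa\,{\rm Im}(z_1z_2)$, which has the double eigenvalues $\pm\kappa$. So each point of the surface has a smooth two-dimensional strong stable disc \cite{HPS}. The disc lies in $\nu^{-1}(0)$ and is rotated by the stabilizer. Its $\T$-orbit is a smooth solid torus, which projects onto the unique incoming trajectory. The unstable disc does the same for the outgoing one.
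\end{proof}

We need the chord theorem of Hutchings and Taubes in its quantitative form. The bound comes from filtered embedded contact homology and is monotone in the contact form; see the treatment of degenerate forms in \cite{HT}.

\begin{theorem}[\cite{HT}]\label{thm:HT}
Let $\Lambda$ be a Legendrian knot in a closed contact 3-manifold $(Y,\lambda)$. There is a constant $C$ such that for every smooth $H$ with $|H|\le1$ the knot $\Lambda$ has a Reeb chord for $e^H\lambda$ of duration at most $C$.
\end{theorem}

\begin{lemma}\label{lem:onechord}
If a component $\Gamma_0$ of $\Gamma$ is a circle, then some trajectory segment of positive duration has both endpoints on $\Gamma_0$.
\end{lemma}

\begin{proof}
By (\ref{eq:edge1}), $\nu$ is Morse--Bott along the torus over $\Gamma_0$, with a smooth ascending manifold fibred by 2-discs. This manifold meets $Y_c$ in a knot $\Lambda_c$, parametrized by $\Gamma_0$, and the gradient flow identifies these knots. As $c\to0$ the pull-back of $\alpha$ from $\Lambda_c$ to $\Gamma_0$ tends to zero. By Proposition \ref{prop:flow}(2) it changes only by a bounded factor. So the knots are Legendrian, and they have chords of uniformly bounded duration.

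In the charts of Lemma \ref{lem:edge}, $t$ is a function of $s$ along $\Lambda_c$ whose derivative tends to zero with $c$. Along Reeb trajectories $|ds|\le C|dt|$. Hence the durations of the chords are also bounded below. Now apply Proposition \ref{prop:flow}(3).
\end{proof}

\subsection{The flow near a closed orbit}\label{subs:tube}
Let $\gamma$ be a simple closed orbit of $\varphi$. A {\it tube} around $\gamma$ is a solid torus with coordinates $(\tau,x)\in\R/\Z\times\R^2$, smooth off $\Gamma$, such that $\tau$ increases along the flow. Near each point of $\gamma\cap\Gamma$ we take $x$ from the flow chart and $\tau$ affine in $t$. An arc makes $n$ {\it turns} if $\tau$ increases by $n$ along it. The {\it winding} of two disjoint arcs over the same $\tau$-interval is the change of the argument of the difference of their $x$-coordinates, divided by $2\pi$.

We shall need to move $\gamma$ off $\Gamma$. Cut the tube by smooth slices $D_1,\dots,D_l$ into pieces which contain at most one point of $\gamma\cap\Gamma$ each. Choose a direction $e_j$ in $D_j$. Before an edge point, take $e_j$ transverse to the curve $m=0$ of Lemma \ref{lem:edge}. Before a vertex, take it in the sector of Lemma \ref{lem:vertex}. For small $r\ge0$ the trajectory from $re_j$ reaches $D_{j+1}$ at distance $O(r|\log r|)$ from $re_{j+1}$.

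We correct this by a form $\alpha_r=e^{H_r}\alpha$ with $H_0=0$. The function $H_r$ is supported in fixed small flow boxes just before the slices. There it is a bump function times a linear function of size $O(r|\log r|)$, chosen by the implicit function theorem. The points $re_j$ then lie on a closed orbit $\gamma_r$ of $\alpha_r$, which misses $\Gamma$ for $r>0$.

\begin{lemma}\label{lem:wind}
There is a number $\theta=\theta(\gamma)$ with the following property. For each $\eta>0$ there are $C$, $r_0>0$ and a smaller tube $N'$ such that, for $0\le r\le r_0$, every trajectory segment of $\alpha_r$ in $N'\setminus\gamma_r$ with $n$ turns winds around $\gamma_r$ by $n\theta$, up to an error of at most $\eta n+C$. If $\gamma$ contains an edge point, then $2\theta\in\Z$. Otherwise $\theta$ is the rotation number of the linear part of the return map.
\end{lemma}

\begin{proof}
The winding over a part of one turn is bounded. At a vertex this follows from the estimates in Lemma \ref{lem:vertex}. At an edge point the maps between slices are composed of $C^1$-bounded isotopies and of shears which preserve $m$, and such a shear turns a difference vector by less than $\pi$. So it suffices to prove the following: for each integer $n$, the error over $n$ turns is at most a constant independent of $n$, provided that $N'$ and $r_0$ are small enough depending on $n$.

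Let $\Delta_j$ be the differences between the trajectory and $\gamma_r$ at the successive slices, and let $\eps=\max(r,|\Delta_1|)$. Each piece changes $\max(r,|\Delta_j|)$ by a factor at most $C|\log\eps|$. Across a smooth piece or a vertex, $\Delta_{j+1}=(A_j+O(\eps^{1/3}))\Delta_j$ with a fixed matrix $A_j$. At a vertex we use here the estimate for $D\Psi$ if $|\Delta_j|$ is a small multiple of $r$, and (\ref{eq:vtransit}) otherwise. The maps $h_\pm$ of Lemma \ref{lem:edge} act in the same way.

The map $E$ acts on a difference by the shear $S_\Lambda(m,\sigma)=(m,\sigma+\Lambda m)$. Here $\Lambda$ is the mean of $-2\log|m|-2$ between the $m$-coordinates of the two trajectories, so $\Lambda\ge|\log\eps|$. If one of these coordinates exceeds $\eps^3$ in absolute value, then $\Lambda\le C|\log\eps|$. If not, then $r=O(\eps^3)$ and $|\Delta_j|\ge\eps^{3/2}$, and we may replace $\Lambda$ by $|\log\eps|$ with a relative error $O(\eps)$.

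All matrices and their inverses are now $O(|\log\eps|)$, while the errors are $O(\eps^{1/3})$. Thus, as $\eps\to0$, the directions of the $\Delta_j$ follow those of a product of fixed matrices of positive determinant and of shears $S_\Lambda$ with large positive $\Lambda$. The same holds for the lifts of these directions to $\R$, because the winding across one piece is a continuous function on the connected set of pairs $(r,\Delta_j)$.

If there are no shears, the claim is the usual property of the rotation number of a matrix. If there are shears, call $\{m=0\}$ the axis. If all the matrices between consecutive shears preserve the axis, then the axis turns by a fixed multiple of $\pi$ per turn. Otherwise merge any two shears which are separated by a matrix preserving the axis. All shears have the same sign, so the merged shears still have large positive $\Lambda$. Each remaining matrix moves the axis to a fixed transverse line, and the next shear brings that line back near the axis. So a small interval of directions around the axis returns into itself, and again it turns by a fixed multiple of $\pi$. Linear maps preserve the order of directions, so the same holds for every direction up to a bounded error.
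\end{proof}

\begin{lemma}\label{lem:twist}
If $\gamma$ meets $\Gamma$ and $\theta(\gamma)$ is irrational, then there are infinitely many chords.
\end{lemma}

\begin{proof}
The orbit meets $\Gamma$ only at vertices. By Lemma \ref{lem:vertex}, in suitable polar coordinates on a smooth slice the return map $f$ is
\[
r\mapsto r+r^{3/2}a(\phi)+o(r^{3/2}),\qquad \phi\mapsto\phi+2\pi\theta+r^{1/2}b(\phi)+o(r^{1/2}),
\]
with $a,b$ continuous. All vertices contribute to $b$ with the same sign, so its mean $\bar b$ is not zero. The mean of $a$ is zero, because $f$ preserves the area of small discs.

Fix a large number $\lambda$ and then a small $\eta>0$. Choose $n_1$ so that the averages of $a$ and $b$ over $n_1$ steps of the rotation by $2\pi\theta$ are everywhere within $\eta$ of their means. We iterate $f^{n_1}$. Let $r_0$ be small and let $n$ be the multiple of $n_1$ closest to $\lambda r_0^{-1/2}$. During $n$ steps of $f$ every radius $r\le r_0$ changes by a factor between $\frac12$ and $2$. The angle gained differs from $2\pi n\theta$ by at least $\lambda|\bar b|/4$ if $r=r_0$, and by $o(1)$ as $r\to0$.

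Take an edge at a vertex on $\gamma$. Flowing it forwards and backwards to the slice gives two arcs $\ell_+$ and $\ell_-$, each of which leaves the origin with a tangent direction. Apply $f^n$ to the part of $\ell_+$ up to radius $r_0$. The image lies in the disc of radius $2r_0$, and for large $\lambda$ it goes several times around the origin. So it meets $\ell_-$ at a point different from the origin. This point lies on a chord. Since $r_0$ is arbitrarily small, infinitely many points of the slice lie on chords. Each chord meets the slice only finitely often.
\end{proof}

\section{A cross-section for the singular flow}\label{sec:section}

In this section $Y$ is a component of $Y_0$ on which $\varphi$ has only finitely many simple closed orbits, and $P$ is their union. We show that the flow on $Y\setminus P$ is a suspension (Proposition \ref{prop:class}, Corollary \ref{cor:section}). The homological criterion behind this goes back to Schwartzman and Fried \cite{Fried}. The analytic input is the following result. It combines the definition and monotonicity of Hutchings' elementary spectral invariants with their Weyl law, and rests on the work of Taubes and on \cite{CGHR}.

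\begin{theorem}[\cite{Hutchings}]\label{thm:curves}
For a closed contact 3-manifold $(Y',\lambda)$ there is a constant $C_0$ with the following property. Let $e^H\lambda$ be nondegenerate with $|H|\le1$, and fix a compatible $\R$-invariant almost complex structure on $\R\times Y'$. Then any $k$ points of $\R\times Y'$ lie on a holomorphic curve, possibly disconnected and without constant components, which is asymptotic to closed Reeb orbits and whose positive ends have total period at most $C_0\sqrt k$.
\end{theorem}

By Stokes' theorem the same bound holds for the negative ends. Applied to the manifolds $\pi_c^{-1}(Y)$, Theorem \ref{thm:curves} and Proposition \ref{prop:flow} show that $P\ne\emptyset$.

Fix disjoint tubes around the orbits in $P$. Every class $y\in H^1(Y\setminus P;\Z)$ is represented by a continuous map $F_y:Y\setminus P\to\R/\Z$ which in each tube is an integer combination of $\tau$ and of the angle around $\gamma$ divided by $2\pi$.

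\begin{proposition}\label{prop:class}
There are a primitive class $y$ and constants $\eps,C>0$ such that $F_y$ increases by at least $\eps T-C$ along every trajectory segment of duration $T$ in $Y\setminus P$.
\end{proposition}

\begin{proof}
{\it Step 1. Constants.} Let $P$ consist of $l$ orbits. For an integer $k$ put $L=C_0\sqrt{2lk+1}$, and call a closed orbit {\it short} if its period is at most $L$. For all the forms considered below, an orbit of period $T$ in a tube makes at most $C_1T$ turns, with a fixed constant $C_1$. Choose $k$ so large that
\begin{equation}\label{eq:k}
k>2C_1L .
\end{equation}

For each $\gamma\subset P$ choose reduced fractions $\theta^\pm=p^\pm/q^\pm$ with
\[
\theta^-<\theta(\gamma)<\theta^+,\qquad |q^\pm\theta(\gamma)-p^\pm|\le1 .
\]
We also require that $[\theta^-,\theta^+]$ contains no fraction with denominator at most $\max(2,C_1L)$, except possibly $\theta(\gamma)$. The nearest multiples of $1/q$ strictly below and above $\theta(\gamma)$ will do, for large $q$. Let $b_\gamma^\pm\in H_1(Y\setminus P)$ be the class of a loop in the tube with $q^\pm$ turns and winding $p^\pm$.

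Choose $\eta>0$ with $2\eta<|\theta^\pm-\theta(\gamma)|$ for all $\gamma$, and let $N'$ be the union of the tubes given by Lemma \ref{lem:wind}. Remove from $Y$ still smaller tubes and a thin neighbourhood of $\Gamma$, which trajectories cross quickly. This leaves a compact set $\Kk\subset Y\setminus(P\cup\Gamma)$ such that every segment of duration at least $1$ missing $\Kk$ lies in $N'$. Let $\Kk'$ be a compact neighbourhood of $\Kk$ in $Y\setminus(P\cup\Gamma)$.

By Proposition \ref{prop:flow}(3) there is $\delta>0$ with the following property. If $H$ is supported in $\Kk'$ and $\|H\|_{C^1}<\delta$, then all short orbits of $e^H\alpha$ miss $\Kk'$, and hence lie in $P$.

{\it Step 2. A finite set of classes.} Cover $\Kk$ by finitely many balls, of a radius which is small compared with $\delta$ and $\Kk'$. Join each ball to a base point in $Y\setminus P$. An {\it arrow} is a trajectory segment which starts in $\Kk$ and stops at the first time $T\ge1$ at which it is in $\Kk$, together with a ball containing each endpoint. An arrow has a class in $H_1(Y\setminus P)$, and arrows of bounded duration have only finitely many classes.

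A long arrow spends all but a bounded time in one tube. So the long arrows fall into finitely many families, each with fixed balls and a fixed tube. The class of a member differs from that of a chosen member by $n$ turns and winding $w$, where $|w-n\theta(\gamma)|\le\eta n+C$. Hence there are $T_0$ and $\eps_0>0$ such that every arrow of duration $T>T_0$ has the class
\begin{equation}\label{eq:arrow}
[e]+a^-b_\gamma^-+a^+b_\gamma^+,\qquad a^\pm\ge0,\quad a^-+a^+\ge\eps_0T,
\end{equation}
where $e$ is an arrow of duration at most $T_0$ between the same balls.

Form the finite directed graph whose vertices are the balls. Between two balls it has one arrow for each class that occurs with duration at most $T_0$. Let $\Bb$ be the finite collection consisting of all the $b_\gamma^\pm$ and of the classes of the simple directed cycles of this graph. We claim that there is no relation
\begin{equation}\label{eq:relation}
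\sum_{b\in\Bb}n_b\,b=0\quad\text{in }H_1(Y\setminus P;\Q),\qquad n_b\ge0\ \text{ not all zero.}
\end{equation}

Assume this for the moment. Then some primitive integral class $y$ is positive on $\Bb$. Cut a given trajectory segment into arrows and two end pieces. Apart from a bounded time the end pieces lie in $N'$, where the required estimate follows from Lemma \ref{lem:wind} and $y(b_\gamma^\pm)>0$. By (\ref{eq:arrow}) we can replace the long arrows by arrows of the graph, with a gain proportional to their duration. A walk in the graph is a union of simple cycles and a path of bounded length. This proves the proposition. It remains to exclude (\ref{eq:relation}).

{\it Step 3. The cycles become closed orbits.} For each simple cycle choose segments representing its arrows. Move them slightly, so that all segments lie on distinct trajectories which miss $\Gamma$. Close the gaps by bending the beginning of each segment inside $\Kk'$. By general position we obtain disjoint embedded loops. They are tangent to $R$ outside $\Kk'$, and in $\Kk'$ they are tangent to $R+\zeta$ with a small $\zeta\in\ker\alpha$.

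Where $H=0$, the Reeb field of $e^H\alpha$ is $R$ plus the $d\alpha$-dual of $dH|_{\ker\alpha}$, up to a fixed sign. Take $H$ linear in the directions normal to the loops, with the derivative prescribed by $\zeta$, and cut it off very near the loops. Then $\|H\|_{C^1}\le C\max|\zeta|<\delta$, and the loops are closed orbits of $e^H\alpha$. Adding a small normal quadratic term makes them nondegenerate. They meet $\Kk'$, so they are not short.

Choose tubes $N''\subset N'$ which miss $\Kk'$ and these loops.

{\it Step 4. Closed orbits representing $b_\gamma^\pm$.} Fix $\gamma$ and write $\theta=\theta(\gamma)$. For disjoint closed orbits $b,a$ in its tube let $\lk(b,a)$ be their linking number there, that is, the total winding of all strands of $b$ around all strands of $a$. We shall change the form inside $N''$, by an arbitrarily $C^1$-small conformal factor, so that the following holds:
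\begin{itemize}
\item[$(*)$] There are nondegenerate closed orbits $b^\pm\subset N''\setminus\Gamma$ with $q^\pm$ turns, which are not short. All short orbits lie in the interior of $N''$. Each short orbit $a$ with $m$ turns in the tube of $\gamma$ satisfies $|\lk(b^\pm,a)-p^\pm m|\le m$.
\end{itemize}

First pass to the form $\alpha_r$ of Section \ref{subs:tube}, with $r>0$ small. The short orbits remain close to $P$. By Lemma \ref{lem:wind} a short orbit other than a cover of $\gamma_r$ has winding per turn in $[\theta^-,\theta^+]$. By Step 1 its winding around $\gamma_r$ is then exactly $m\theta$. The orbit $\gamma_r$ lies in the smooth part of $Y$. Its linearized return map $A$ has rotation number in $(\theta^-,\theta^+)$, again by Lemma \ref{lem:wind}.

Next we modify $A$ on a compact subset of $\R^2$ by a Hamiltonian isotopy, obtaining a map $A'$.
\begin{itemize}
\item If $A$ is conjugate to a rotation, let $A'$ rotate each of its invariant circles. Let the rotation numbers lie in $[\theta^-,\theta^+]$ and attain both endpoints.
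\item Otherwise the rotation number of $A$ lies in $\frac12\Z$, so it equals $\theta$. Then $\pm A$ is the time-one map of a quadratic Hamiltonian which vanishes on a line. Multiply this Hamiltonian by a radial cut-off which is $0$ on the unit disc and $1$ near infinity. The line stays invariant, so closed orbits outside the unit disc have winding $\theta$ per turn. Inside the disc rotate the circles as in the first case.
\end{itemize}
Let $b^\pm$ be periodic orbits of $A'$ on circles with rotation numbers $\theta^\pm$. Consider an orbit $a$ of period $m\le C_1L$. If it lies inside the circle of $b^\pm$, then $\lk(b^\pm,a)=p^\pm m$. If it lies outside, then $\lk(b^\pm,a)=q^\pm m\theta$. In both cases the inequality in $(*)$ holds. A small change near $b^\pm$ makes these two orbits nondegenerate and creates no orbit of period at most $C_1L$.

Finally we insert this model. Near $\gamma_r$ there are coordinates in which the form is $e^{H_0}(T\,d\tau+x_1dx_2-x_2dx_1)$ with $H_0=O(|x|^2)$. Replace $H_0$ by $H_0+\mu^2H_1(\tau,x/\mu)$, with $H_1$ compactly supported. As $\mu\to0$ this change is $C^1$-small. In the variable $x/\mu$ the flow converges in $C^\infty_{loc}$ to the linearized flow perturbed by a fixed multiple of the Hamiltonian $H_1$. Choose $H_1$ so that the limit is our model. The orbits $b^\pm$ persist for small $\mu$.

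Short orbits which meet the support of the change subconverge, after rescaling, to periodic orbits of the model. The others are short orbits of $\alpha_r$. In the complement of such an orbit $a$, the orbit $b^\pm$ is homotopic to the $q^\pm$-fold cover of $\gamma_r$, so $\lk(b^\pm,a)=q^\pm m\theta$. This proves $(*)$.

{\it Step 5. Counting intersections.} Every $b\in\Bb$ now has an associated nondegenerate closed orbit in $Y\setminus\Gamma$, which we also call $b$. The perturbed form is $e^H\alpha$, where $|H|\le\frac14$ and $H$ has compact support in $Y\setminus\Gamma$. Pass to $e^{H\circ\pi_c}\alpha$ on the smooth manifold $\pi_c^{-1}(Y)$ for small $c>0$, and then to a nearby nondegenerate form. By Proposition \ref{prop:flow} the orbits $b$ persist and are not short, and $(*)$ holds for the images under $\pi_c$ of the orbits of this form.

Choose $k$ points on each cylinder $\R\times b_\gamma^\pm$, and one further point on a cylinder $\R\times b$ with $n_b>0$. Theorem \ref{thm:curves} gives a holomorphic curve through these points. Its ends are short orbits with at most $2C_1L$ turns in total. In particular no end lies on an orbit $b$, and no component of the curve covers a cylinder $\R\times b$. Let $\Sigma$ be the 2-chain in $Y$ obtained by projecting the curve. Positivity of intersections gives, with the appropriate orientation,
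\begin{equation}\label{eq:lower}
\sum_b n_b\,(b\cdot\Sigma)>k\,n,\qquad\text{where } n=\sum_{\gamma,\pm}n_{b_\gamma^\pm}.
\end{equation}

Now replace each orbit $b_\gamma^\pm$ by a loop on $\partial N''$ with $q^\pm$ turns and winding $p^\pm$. This loop has linking number $p^\pm m$ with an orbit of $m$ turns inside the tube. By $(*)$ the replacement changes $b_\gamma^\pm\cdot\Sigma$ by at most $2C_1L$. After the replacement the cycle $\sum n_bb$ is, by (\ref{eq:relation}), a rational boundary in the complement of the interior of $N''$. That set misses $\partial\Sigma$, so the total intersection number is zero. Hence the left side of (\ref{eq:lower}) is at most $2C_1Ln$. This contradicts (\ref{eq:k}).
\end{proof}

Let $\hat Y\to Y\setminus P$ be the infinite cyclic cover defined by $y$, and let $\hat F_y:\hat Y\to\R$ be a lift of $F_y$.

\begin{corollary}\label{cor:section}
There is a continuous function $\hat F$ on $\hat Y$, with $\hat F-\hat F_y$ bounded, whose derivative along the flow lies between two positive constants. The space of trajectories of $\hat Y$ is $S=\hat F^{-1}(0)$, a connected, oriented, noncompact surface of finite type. The generating deck transformation induces a homeomorphism $f$ of $S$ which preserves a finite measure of full support.
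\end{corollary}

\begin{proof}
Take $\hat F=\frac1T\int_0^T\hat F_y\circ\varphi_t\,dt$ with $T$ large. The lower bound for its derivative is Proposition \ref{prop:class}. The upper bounds hold because the winding per turn near $P$ is bounded. So $\hat Y\cong S\times\R$, and $S$ is locally homeomorphic to a slice of the flow. The surface $S$ maps homeomorphically onto a cross-section in $Y\setminus P$, whose return time is bounded above and below. So it accumulates on $P$, and its transverse measure $d\alpha$ is finite.

Let $\hat N$ be the preimage of the punctured tubes. Since $y$ is nonzero on each of them, $H_1(\hat N)$ is finitely generated. The set $S\setminus\hat N$ lies in the interior of a compact subsurface $S_0$. The map $H_1(S\setminus S_0)\to H_1(S)=H_1(\hat Y)$ factors through $H_1(\hat N)$. By the Mayer--Vietoris sequence $H_1(S)$ is finitely generated.
\end{proof}

\section{Existence of infinitely many Lagrangians}\label{sec:proof}

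If there were only finitely many chords, then $\Gamma$ would give a curve in $S$ with pairwise disjoint iterates. We first show that such curves are rare, and then prove Theorem \ref{thm:main}.

\begin{lemma}\label{lem:surface}
Let $S$ be a connected, oriented, noncompact surface of finite type. Let $h$ be a homeomorphism of $S$ which preserves a finite measure of full support. Let $\ell$ be a simple closed curve or a properly embedded line whose iterates under $h$ are pairwise disjoint. Then $S$ is an annulus and $\ell$ joins its two ends.
\end{lemma}

\begin{proof}
We may replace $h$ by a power, so assume that it preserves the orientation. Suppose that $\ell$ separates $S$, and let $D$ be a side with at most half of the measure. For $i\ne0$ neither of $D$ and $h^iD$ contains the other, and their union is not $S$, by comparison of measures. So the sets $h^iD$ are pairwise disjoint, which is impossible.

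Thus $\ell$ does not separate. Since $S$ has finite type, two of the iterates are parallel as oriented curves. After passing to a power, $\ell$ and $h\ell$ bound a strip $B\cong\ell\times[0,1]$, and $hB$ adjoins $B$ on the other side of $h\ell$. The strips $h^iB$ cannot all have disjoint interiors. Let $h^iB$ be the first whose interior meets the strip $B\cup\dots\cup h^{i-1}B$. Then $\ell$ lies in the interior of $h^iB$. It is parallel to the sides, as it does not separate $S$. So the strips close up and $S\cong\ell\times S^1$. Since $S$ is not compact, $\ell$ is a line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The last assertion is contained in Lemma \ref{lem:closed}.

If the action is locally free, then $\Gamma=\emptyset$. Each component of $Y_0$ is then a closed contact manifold with trivial contact bundle. A contact form on a closed connected 3-manifold with torsion first Chern class has two or infinitely many simple closed orbits \cite{CHHL2}. If it has two, the manifold is $S^3$ or a lens space \cite{CHHL1}. This proves (2).

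Now let $\Gamma\ne\emptyset$, and suppose that Lemma \ref{lem:closed} yields only finitely many Lagrangians. Each vertex is an endpoint of at most two chords. So there are only finitely many chords, and hence only finitely many simple closed orbits. Restrict to a component $Y$ of $Y_0$ which meets $\Gamma$, and take $P$, $\hat Y$, $S$ and $f$ from Section \ref{sec:section}. A trajectory outside $P$ contains each chord at most once. So all its visits to $\Gamma$ occur within a time interval of uniformly bounded length.

{\it Case 1: $P$ misses $\Gamma$.} Let $\Gamma'\subset Y\setminus P$ be the finite graph formed by $\Gamma$ and all chords. Each component of $\Gamma'$ has first Betti number at least two. This is clear if it contains a vertex of $\Gamma$, and follows from Lemma \ref{lem:onechord} otherwise. So the preimage of $\Gamma'$ in $\hat Y$ contains a cycle.

The lifted chords form disjoint compact arcs in this preimage. Collapsing them gives a graph which still contains a cycle, and which injects into the space of trajectories $S$. We obtain a simple closed curve $\ell\subset S$ with $f^j\ell\cap\ell=\emptyset$ for all large $|j|$. This contradicts Lemma \ref{lem:surface}, applied to a power of $f$.

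{\it Case 2: an orbit $\gamma\subset P$ meets $\Gamma$.} By Lemma \ref{lem:twist}, $\theta=\theta(\gamma)$ is rational. By Lemma \ref{lem:graph} there is an open arc in $\Gamma\setminus P$ which starts on $\gamma$ and ends on $P$. Near its endpoints it is a ray in a slice of a tube. Hence $\hat F$ is bounded on a lift of the arc, and the lift reaches $S$ after flowing for a bounded time. Its image is a proper path $\ell\subset S$ with $f^j\ell\cap\ell=\emptyset$ for all large $|j|$.

If $\ell$ were not embedded, it would contain a simple closed curve, contrary to Lemma \ref{lem:surface}. So by the same lemma $S$ is an annulus and $\ell$ joins its ends. We call the end at which $\ell$ starts the first end. A neighbourhood of it lies in the tube of $\gamma$.

Pass to the universal cover of $Y\setminus P$. Its space of trajectories is the strip $\tilde S$ covering $S$, which we identify with the zero set of $\hat F$. Fix a lift $\tilde\ell$ of $\ell$, and the lift $\tilde N$ of the punctured tube which contains its first end. Two commuting deck transformations preserve $\tilde N$. The first, $\mathsf a$, is given by a loop around the first end of $S$, so $y(\mathsf a)=0$. The second, $\mathsf h$, is given by a loop with $q>0$ turns and winding $q\theta$. By Lemma \ref{lem:wind} and Proposition \ref{prop:class}, $y(\mathsf h)>0$. Thus the two loops are independent in the fundamental group of the punctured tube, and $\tilde N$ is simply connected.

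On $\tilde N$ put $\xi=\phi/2\pi-\theta\tau$, where $\phi$ is the angle around $\gamma$. This function is invariant under $\mathsf h$, and $\mathsf a$ shifts it by a nonzero constant. It is bounded near the first end of $\tilde\ell$.

On $S$ the transformation $\mathsf h$ acts as a nonzero power of $f$. Replacing $q$ by a multiple, we may assume that the lines $\mathsf a^i\mathsf h^j\tilde\ell$ in $\tilde S$ are pairwise disjoint, and that $\mathsf h$ preserves their linear order. Choose the order so that $\mathsf a\tilde\ell>\tilde\ell$. Replacing $\mathsf a$ by its inverse if necessary, assume that $\mathsf h\tilde\ell>\tilde\ell$. We claim that
\begin{equation}\label{eq:order}
\mathsf h^j\tilde\ell<\mathsf a\tilde\ell\qquad\text{for all }j\ge1 .
\end{equation}

Otherwise $\mathsf h^{jn}\tilde\ell>\mathsf a^n\tilde\ell$ for some $j$ and all $n\ge1$. Take a point of the lifted arc of $\Gamma$ very close to $\gamma$. Join it to its image under $\mathsf h^{jn}$ by a path in $\tilde N$ along which $\xi$ and the distance to $\gamma$ in the slices are constant. Flow this path to $\tilde S$, which takes time $O(n)$. If the point is close enough to $\gamma$, the resulting path stays far out in the first end, and $|\xi|=o(n)$ on it by Lemma \ref{lem:wind}. But it joins $\tilde\ell$ to $\mathsf h^{jn}\tilde\ell$. So it crosses $\mathsf a^n\tilde\ell$ near the first end, where $|\xi|$ grows linearly in $n$. This proves (\ref{eq:order}).

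By (\ref{eq:order}) the regions between $\mathsf h^j\tilde\ell$ and $\mathsf h^{j+1}\tilde\ell$, $j\ge0$, all lie in one fundamental domain of $\mathsf a$. They project to infinitely many disjoint open subsets of $S$ of equal positive measure. This contradiction proves (1).
\end{proof}

\section{Examples}\label{sec:ex}

We first deduce Corollary \ref{cor:main} and then apply it to the known manifolds.

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) If the compact group $G$ has rank at least two, we apply Theorem \ref{thm:main}. Otherwise its identity component is $SU(2)$ or $SO(3)$. The principal orbits are three-dimensional, because no nontrivial element of $SU(3)$ fixes a subspace of real dimension four. So there is a Lagrangian orbit by \cite{Aslan}.

(2) If $\chi(M)\ne0$, then every infinitesimal automorphism has a zero. In general the hypothesis gives a circle in $G$ with a fixed point. Choose a maximal torus containing this circle.

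Suppose that the maximal torus $\T$ has dimension two. If $L$ and $gL$ are both $\T$-invariant, then $\T$ and $g^{-1}\T g$ are conjugate in the stabilizer of $L$. So $gL=g'L$ for some $g'$ in the normalizer of $\T$. Since $\T$ has finite index in its normalizer, each congruence class contains only finitely many invariant Lagrangians. Now apply Theorem \ref{thm:main}(1).

Suppose that the rank is at least three. Then the circle lies in infinitely many pairwise non-conjugate two-tori $\T$. None of them has a fixed point, since such a point would be isolated, and so would be fixed by a three-torus. By Lemmas \ref{lem:onechord} and \ref{lem:closed}, each $\T$ preserves a closed Lagrangian $L_\T$ which contains both free and non-free $\T$-orbits. An automorphism fixing an open piece of a Lagrangian is the identity. So a larger torus preserving $L_\T$ would act effectively on it, and hence transitively. This is impossible, as the stabilizers in $\T$ vary. Thus $\T$ is a maximal torus in the stabilizer of $L_\T$, and the $L_\T$ are pairwise non-congruent.

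The cone over a Lagrangian is coassociative, see \cite{LS}.
\end{proof}

The hypotheses of Corollary \ref{cor:main}(2) hold in the following cases.
\begin{enumerate}
\item The homogeneous structures on $S^6$, $\C P^3$, $SU(3)/T^2$ and $S^3\times S^3$. The groups have rank two or three, and the isotropy groups have positive dimension.
\item The structures of Foscolo and Haskins on $S^6$ and $S^3\times S^3$ \cite{FH}. Here $SU(2)\times SU(2)$ acts with five-dimensional principal orbits.
\item Zhou's structures on $S^2\times S^4$ \cite[Theorem 1.1]{Zhou}. They are invariant under $U(2)$ or $SO(3)\times S^1$, and $\chi=4$.
\end{enumerate}

\begin{remark}
For $S^6\subset\R\oplus\C^3$ the graph $\Gamma$ has two vertices joined by three edges. The totally geodesic spheres $S^6\cap(\{0\}\times\{z_i=0\})$ and the squashed sphere discussed in \cite{LS} are chords between edge points. The two chords between the vertices are suspensions of Clifford tori, and they are singular at the poles. Together they form a closed orbit. So closed orbits through vertices do occur, and a closed orbit need not give a smooth Lagrangian.
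\end{remark}

\section{Appendix. Conformal symmetries of the fundamental form}

L\^e and Schwachh\"ofer conjectured in \cite{LS} that the diffeomorphisms which preserve the conformal class of $\om$ form a finite dimensional Lie group. This has an elementary proof, which is independent of the rest of the paper and may be known to experts.

\begin{proposition}
A diffeomorphism $h$ of a strict nearly K\"ahler 6-manifold with $h^*\om=e^u\om$ is an automorphism of the nearly K\"ahler structure.
\end{proposition}

\begin{proof}
Pulling back the identity $\om\wedge d\om=0$ gives $du\wedge\om\wedge\om=0$. So $e^u$ is a constant $c>0$, and $h^*\psi_+=c\,\psi_+$. The form $\psi_+$ determines $J$ up to sign \cite{Hitchin}, and the positivity of $h^*g$ fixes the sign. Hence $h^*J=J$ and $h^*\psi_-=c\,\psi_-$. The second equation in (\ref{eq:nk}) now gives $c=c^2$.
\end{proof}

\end{document}
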